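\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\be{\beta}
\def\al{\alpha}
\def\de{\delta}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\cont}{{\mathfrak c}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[All phase diagrams occur]{All phase diagrams occur on a subshift of finite type}
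\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix an irreducible subshift of finite type with positive entropy. We show that its continuous potentials reproduce both the pressure and the equilibrium states of any system with the same maximal entropy, an upper semi-continuous entropy function and a unique state of maximal entropy. We deduce necessary and sufficient conditions for two functions on the real line to be the pressure and the number of ergodic equilibrium states of a potential. For an analytic non-affine pressure, the sets of inverse temperatures where several equilibria coexist are exactly the $F_\sigma$ sets which avoid $0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}
A phase transition for a family of potentials $\be\phi$ can mean a singularity of the pressure function, or the coexistence of several equilibrium states. For H\"older potentials on an irreducible subshift of finite type neither happens \cite{bowen,ruelle}. For continuous potentials, Leplaideur \cite[Theorem B]{lep} showed that the second can happen without the first. On a suitable subshift he built a potential whose pressure is analytic on a half-line $(\be_c',+\infty)$, where two ergodic equilibrium states coexist. They are carried by two disjoint subsystems.

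This raises a general question: what are all the relations between the pressure function and the equilibrium states? For a single potential, the possible sets of equilibrium states were described by Israel and Phelps \cite{IP}. For families, the closest results we know are the following.

Kucherenko and Quas \cite[Theorem 2]{KQ} consider a differentiable, strictly convex function $f$ on $(\al,+\infty)$, with $\al>0$, whose tangent lines have bounded non-negative intercepts. Given an upper semi-continuous function $N:(\al,+\infty)\to\{1,\dots,\ell,\infty\}$, they build a full shift and a potential with pressure $f(\be)$ and $N(\be)$ ergodic equilibrium states for $\be>\al$. The shift depends on the data, high temperatures are excluded, and the condition on $N$ is only sufficient.

Hou, Lin and Tian \cite{HLT} recently characterized the pressure functions on the whole parameter space $\R^m$, for any given non-trivial transitive subshift of finite type. Their theorem does not prescribe the equilibrium states.

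Here we answer the general question. The subshift is given in advance, all temperatures are treated, and the conditions are necessary and sufficient. Moreover all the equilibrium states we produce have full support, so that coexistence does not come from a splitting into subsystems.

\subsection{General settings}
Throughout, $(\Sigma,\sigma)$ is a one-sided subshift of finite type, given by an irreducible incidence matrix, with topological entropy $H>0$. The proofs are the same for two-sided shifts. We denote by $\CM$ the set of invariant probabilities and by $h$ the entropy, which is affine and upper semi-continuous (u.s.c.) on $\CM$. The unique measure of maximal entropy $\mu_*$ is ergodic and fully supported. The pressure of $\phi\in C(\Sigma)$ is
$$\CP(\phi)=\max_{\mu\in\CM}\Big\{h(\mu)+\int\phi\,d\mu\Big\},$$
and $\Eq(\phi)$ is the set of maximizers. It is a closed face of $\CM$, whose extreme points are the ergodic equilibrium states.

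A \emph{simplex} is a non-empty compact metrizable Choquet simplex. Two simplices are \emph{isomorphic} if they are affinely homeomorphic. We write $A(Q)$ for the space of continuous affine real functions on $Q$, and $\Prob(X)$ for the simplex of probabilities on a compact metrizable space $X$.

\begin{definition}
A \emph{model} is a pair $(Q,\eta)$, where $Q$ is a simplex and $\eta:Q\to[0,H]$ is affine, u.s.c., and takes the value $H$ at exactly one point $q_*$.
\end{definition}

Let $\phi:\Sigma\to\R^m$ be continuous. Its \emph{pressure function} is $\be\mapsto\CP(\be\cdot\phi)$, for $\be\in\R^m$. Its \emph{counting function} gives the number of ergodic measures in $\Eq(\be\cdot\phi)$. Its \emph{phase diagram} is the set $\{(\be,\mu):\mu\in\Eq(\be\cdot\phi)\}$, which is closed because $h$ is u.s.c. The next definition describes the candidates for these three objects. We write $\cont$ for the cardinality of the continuum. To avoid confusion with analytic functions, the analytic sets of descriptive set theory are called \emph{Suslin} sets.

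\begin{definition}
\begin{enumerate}
\item A function $f:\R^m\to\R$ is \emph{admissible} if it is convex and differentiable at $0$, if $f(0)=H$, and if all its supporting affine functions are non-negative at $0$.
\item A function $N:\R^m\to\{1,2,\dots,\aleph_0,\cont\}$ is \emph{tame} if $\{N\ge k\}$ is an $F_\sigma$ set for every integer $k$, and $\{N=\cont\}$ is a Suslin set.
\item A \emph{bundle} is a set $S\subset\R^m\times\ell^2$ whose sections $S_\be$ are simplices, and whose part above any compact subset of $\R^m$ is compact. An isomorphism of bundles is a homeomorphism which preserves $\be$ and is affine on sections.
\end{enumerate}
\end{definition}

Pressure functions are admissible by Fact \ref{fact-pot}(2) in the Appendix. The converse is the theorem of \cite{HLT} quoted above. Since $\CM$ embeds affinely in $\ell^2$, phase diagrams are bundles.

\subsection{Results}
The pair $(\CM,h)$ is a model. Our main result says that it contains the thermodynamic formalism of all the others.

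\begin{theorem}\label{thA}
For every model $(Q,\eta)$ there exist an affine homeomorphism $\iota$ from $Q$ onto a closed face of $\CM$, made of fully supported measures, and a linear map $b\mapsto\phi_b$ from $A(Q)$ to $C(\Sigma)$, such that for all $b\in A(Q)$:
\begin{enumerate}
\item $h(\iota q)=\eta(q)$ and $\int\phi_b\,d(\iota q)=b(q)$ for every $q\in Q$,
\item $\CP(\phi_b)=\max_Q(\eta+b)$,
\item $\Eq(\phi_b)$ is the image under $\iota$ of the set where $\eta+b$ is maximal.
\end{enumerate}
\end{theorem}

Thus, with any number of parameters, a pressure function and a phase diagram occur together on $\Sigma$ if and only if they occur together in some model. For instance, the translation-invariant measures on $\{1,\dots,k\}^{\Z^d}$, with their mean entropy, form a model with $H=\log k$. So the pressure and the translation-invariant phases of the Ising and Potts models, in any dimension and for all temperatures and external fields, are reproduced exactly on the one-dimensional full shift with the same alphabet.

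The next two theorems make the answer explicit. We begin with a smooth pressure.

\begin{theorem}\label{thB}
Let $f:\R^m\to\R$ be admissible, differentiable and strictly convex.
\begin{enumerate}
\item A bundle $S$ is isomorphic to the phase diagram of a continuous potential with pressure function $f$ if and only if $S_0$ is a point.
\item A function $N$ is the counting function of a continuous potential with pressure function $f$ if and only if $N$ is tame and $N(0)=1$.
\end{enumerate}
\end{theorem}

For $m=1$ this settles the case of an analytic pressure. Indeed, such a function is strictly convex unless it is affine, and then every equilibrium state has entropy $H$ and equals $\mu_*$.

\begin{corollary}\label{cor}
Consider the continuous potentials $\phi$ on $\{0,1\}^\N$ such that $\CP(\be\phi)=\log(1+e^\be)$ for all $\be\in\R$.
\begin{enumerate}
\item Their non-uniqueness sets $\{\be:\#\Eq(\be\phi)>1\}$ are exactly the $F_\sigma$ subsets of $\R\setminus\{0\}$. In particular the non-zero rationals occur, and the irrationals do not.
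\item For each simplex $K$, one of them has $\Eq(\be\phi)$ isomorphic to $K$ for all $\be\ne0$.
\item For one of them, every simplex is isomorphic to $\Eq(\be\phi)$ for some $\be\in[1,2]$.
\end{enumerate}
\end{corollary}

With one parameter we can also allow first-order transitions and flat pieces. The states must then be counted according to their energy.

\begin{theorem}\label{thC}
Two functions $f:\R\to\R$ and $N:\R\to\{1,2,\dots,\aleph_0,\cont\}$ are the pressure function and the counting function of some $\phi\in C(\Sigma)$ if and only if $f$ is admissible, $N(0)=1$, and there is a tame function $n$ on $\R$ such that
\begin{enumerate}
\item $N(\be)=n(f'(\be))$ whenever $f$ is differentiable at $\be$,
\item $N(\be)\ge n(f'_-(\be))+n(f'_+(\be))$ at all other points.
\end{enumerate}
\end{theorem}

In \cite[Theorem B]{lep} the pressure is also G\^ateaux-differentiable along an infinite-dimensional space of directions. This can be pushed much further.

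\begin{theorem}\label{thD}
For every simplex $K$ there is a linear map $L:C(\Sigma)\to C(\Sigma)$ such that $\CP(L\psi)=\CP(\psi)$ for all $\psi$, and $\Eq(L\psi)$ is isomorphic to $K$ whenever $\psi$ has a unique equilibrium state and this state is not $\mu_*$.
\end{theorem}

The last condition holds for every H\"older $\psi$ not cohomologous to a constant. So on the image of the H\"older functions under $L$, the pressure is a copy of the classical one. It is analytic on every finite-dimensional subspace, although the equilibrium states form a copy of $K$ at every non-trivial point.

In Theorems \ref{thB}, \ref{thC} and \ref{thD} the potentials come from Theorem \ref{thA}, so all their equilibrium states are fully supported. Unlike those of \cite{lep,KQ}, these potentials are not explicit. We claim no modulus of continuity for them, and no continuity for the linear maps.

\subsection{Overview of the paper}
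In Section \ref{sec-embed} we embed any model as a face of $\CM$, preserving entropy, by a Baire category argument. Without entropy this is the universality of the Poulsen simplex \cite{LOS}. Downarowicz and Serafin \cite{DS} realize any pair $(Q,\eta)$ on a minimal system built for that purpose. The difficulty here is that $\Sigma$ is fixed and that $\eta$ reaches its full entropy.

In Section \ref{sec-retract} we retract $\CM$ onto that face while increasing entropy, and we finish the proof of Theorem \ref{thA}. The idea of extending from a face by Lazar's selection theorem, and then representing the extension by a potential, is used in \cite{HLT} for faces spanned by compact sets of ergodic measures. We need arbitrary closed faces, and a strict inequality which rules out all other equilibrium states.

Theorem \ref{thB} and Corollary \ref{cor} are proved in Section \ref{sec-B}. Our bundles are a concrete form of those which describe KMS states of flows on $C^*$-algebras \cite{BEK,ET}. Part (1) of Theorem \ref{thB} is modelled on the realization theorems of that theory, from which we also borrow the use of fibrewise affine functions. Theorems \ref{thC} and \ref{thD} are proved in Section \ref{sec-CD}. The classical results we rely on are stated as Facts in Appendix \ref{sec-app}.

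\section{The embedding of a model}\label{sec-embed}

We fix a model $(Q,\eta)$ and regard $Q$ as a subset of $\ell^2$. Let $C_1,C_2,\dots$ be the non-empty cylinders of $\Sigma$ and put $v(x)=(2^{-k}\mathbf 1_{C_k}(x))_{k\ge1}$. We identify $\mu\in\CM$ with $\int v\,d\mu$, so that $\CM$ lies in the unit ball of $\ell^2$. This section proves the following.

\begin{proposition}\label{prop-embed}
There is an affine homeomorphism $\iota$ from $Q$ onto a closed face of $\CM$ such that $h\circ\iota=\eta$ and every $\iota q$ has full support.
\end{proposition}

\subsection{Two lemmas on invariant measures}

\begin{lemma}\label{lem-markov}
Let $\mu\in\CM$, $\de>0$ and $0\le t\le h(\mu)$ with $t<H$. There are infinitely many fully supported ergodic measures $\nu$ such that $\|\nu-\mu\|<\de$ and $t<h(\nu)<t+\de$.
\end{lemma}
\begin{proof}
Closing up long initial segments of a generic orbit shows that every ergodic measure is a limit of periodic ones. Taking convex combinations, the measures of zero entropy are dense in $\CM$. Choose one at distance less than $\de$ from $\mu$. The segment joining it to $\mu$ contains a measure $\mu'$ of entropy $t$. For small $\theta>0$, the measure $\mu''=(1-\theta)\mu'+\theta\mu_*$ has full support and satisfies the required strict inequalities.

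Let $\nu_j$ be the $j$-step Markov measure which agrees with $\mu''$ on words of length $j+1$. All admissible transitions have positive probability and $\Sigma$ is irreducible, so $\nu_j$ is ergodic and fully supported. Moreover $\nu_j\to\mu''$ and
$$h(\nu_j)=H_{\mu''}(x_j\mid x_0,\dots,x_{j-1})\to h(\mu'').$$
So $\nu=\nu_j$ works for large $j$. To get infinitely many measures, repeat with $\de$ replaced by $h(\nu)-t$.
\end{proof}

Let $\tau_\mu$ denote the ergodic decomposition of $\mu$, and set
$$G(\mu)=\int\|\nu\|^2\,d\tau_\mu(\nu).$$

\begin{lemma}\label{lem-G}
The function $G$ is affine and u.s.c. It satisfies $G(\mu)\ge\|\mu\|^2$, with equality if and only if $\mu$ is ergodic.
\end{lemma}
\begin{proof}
The functions $G_j(\mu)=\int\|\frac1j\sum_{i<j}v\circ\sigma^i\|^2\,d\mu$ are continuous and affine. If $\nu$ is ergodic, then $G_j(\nu)\ge\|\nu\|^2$ by Jensen's inequality, and $G_j(\nu)\to\|\nu\|^2$ by the ergodic theorem. Integrating against $\tau_\mu$ gives $G=\lim G_j=\inf G_j$, which proves the first claim. The second follows from $G(\mu)-\|\mu\|^2=\int\|\nu-\mu\|^2\,d\tau_\mu(\nu)$.
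\end{proof}

\subsection{Finite-dimensional approximation of the model}
An \emph{$\eps$-frame} consists of distinct points $q_0,\dots,q_r\in Q$ and non-negative functions $p_0,\dots,p_r\in A(Q)$ with sum $1$, such that the map
$$Tq=\sum_ip_i(q)q_i$$
satisfies $\|Tq-q\|\le\eps$ for all $q$. Such approximations of the identity are classical for simplices. We need one which loses no entropy.

\begin{lemma}\label{lem-frame}
For every $\eps>0$ there is an $\eps$-frame with $q_0=q_*$ and $\eta\circ T\ge\eta$.
\end{lemma}
\begin{proof}
Cover $Q$ by finitely many non-empty closed sets of diameter less than $\eps$, and choose a maximizer of $\eta$ in each. Let $q_0,\dots,q_r$ be the distinct points obtained. One of them is $q_*$, say $q_0$. Let $\Delta\subset\R^{r+1}$ be the set of probability vectors, with vertices $e_i$, and write $\bar\lambda=\sum\lambda_iq_i$ for $\lambda\in\Delta$. Define
$$\Gamma(q)=\{\lambda\in\Delta:\ \|\bar\lambda-q\|\le\eps,\ \eta(\bar\lambda)\ge\eta(q)\}.$$
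These sets are closed and convex, and $\Gamma$ is affine in the sense of Fact \ref{fact-lazar}. By construction, $\Gamma(q)$ contains a vertex $e_i$ with $\|q_i-q\|<\eps$.

Take $\lambda\in\Gamma(q)$. Moving it slightly towards $e_i$ makes the first inequality strict. Moving it then very slightly towards $e_0$ keeps this inequality strict, and gives either $\eta(\bar\lambda)>\eta(q)$ or $\eta(\bar\lambda)=H$. Since $\eta$ is u.s.c.\ and at most $H$, the resulting vector belongs to $\Gamma(q')$ for all $q'$ near $q$. Hence $\Gamma$ is lower semi-continuous. Fact \ref{fact-lazar} gives a continuous affine selection $(p_0,\dots,p_r)$, which is what we need.
\end{proof}

\subsection{A generic map is an embedding}
Let $\CX$ be the set of continuous affine maps $\iota:Q\to\CM$ such that $h\circ\iota\ge\eta$, with the uniform distance. It contains the constant map $\mu_*$, and it is complete because $h$ is u.s.c. Each $\iota\in\CX$ sends $q_*$ to $\mu_*$.

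By Fact \ref{fact-affine}, there are $\eta_k\in A(Q)$ with $\eta_k>\eta$ and $\inf_k\eta_k=\eta$. For $k\ge1$, let $\CU_k$ be the set of $\iota\in\CX$ with the following four properties.
\begin{enumerate}
\item[(a)] $h(\iota q)<\eta_k(q)$ for all $q$.
\item[(b)] $(\iota q)(C_k)>0$ for all $q$.
\item[(c)] $\iota q\neq\iota q'$ whenever $\|q-q'\|\ge1/k$.
\item[(d)] For some $1/k$-frame, and all $q$,
$$G(\iota q)<\sum_ip_i(q)\|\iota q_i\|^2+\frac1k.$$
\end{enumerate}

\begin{lemma}\label{lem-dense}
Each $\CU_k$ is open and dense in $\CX$.
\end{lemma}
\begin{proof}
Conditions (b) and (c) are open by compactness. Condition (a) says that the compact set $\{(\iota q,\eta_k(q)):q\in Q\}$ lies in the open subset $\{(\mu,t):h(\mu)<t\}$ of $\CM\times\R$, so it is open. The same argument, with $G$ in place of $h$ and the frame kept fixed, applies to (d).

To prove density, fix $\iota\in\CX$. The number $c=\min_Q(\eta_k-\eta)$ is positive, since $\eta$ is u.s.c. Take any $\de>0$ with $2\de<c$ and $6\de<1/k$. Choose $0<\eps<1/(2k)$ such that $\|q-q'\|\le\eps$ implies $\|\iota q-\iota q'\|\le\de$ and $|\eta_k(q)-\eta_k(q')|\le\de$. Take the $\eps$-frame of Lemma \ref{lem-frame}.

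Put $\nu_0=\mu_*$. For $i\ge1$ we have $\eta(q_i)\le h(\iota q_i)$ and $\eta(q_i)<H$. So Lemma \ref{lem-markov} lets us complete $\nu_0$ to a list $\nu_0,\dots,\nu_r$ of \emph{distinct} fully supported ergodic measures with
$$\|\nu_i-\iota q_i\|\le\de,\qquad \eta(q_i)\le h(\nu_i)\le\eta(q_i)+\de.$$
Define $\iota'q=\sum_ip_i(q)\nu_i$. Then $\|\iota'q-\iota Tq\|\le\de$, hence $\|\iota'q-\iota q\|\le2\de$ for all $q$. Since $\de$ is arbitrarily small, it remains to check that $\iota'\in\CU_k$.

As $h$ and $\eta$ are affine,
$$\eta(q)\le\eta(Tq)\le h(\iota'q)\le\eta(Tq)+\de\le\eta_k(q)-c+2\de<\eta_k(q).$$
Thus $\iota'\in\CX$ and (a) holds. Condition (b) holds because the $\nu_i$ have full support. Distinct ergodic measures are linearly independent. So $\iota'q=\iota'q'$ forces $Tq=Tq'$, and then $\|q-q'\|\le2\eps<1/k$. This is (c). Finally, $\|\nu_i-\iota'q_i\|\le3\de$ and all norms are at most $1$, so
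$$G(\iota'q)=\sum_ip_i(q)\|\nu_i\|^2\le\sum_ip_i(q)\|\iota'q_i\|^2+6\de.$$
This gives (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-embed}]
By Baire's theorem there is $\iota\in\bigcap_k\CU_k$. Conditions (a), (b) and (c) show that $h\circ\iota=\eta$, that every $\iota q$ has full support, and that $\iota$ is injective.

Let $q$ be an extreme point of $Q$. The $k$-th frame in (d) defines a probability $\lambda_k=\sum_ip_i(q)\de_{q_i}$ on $Q$, whose barycenter is within $1/k$ of $q$. Any limit point of $(\lambda_k)$ has barycenter $q$, so it is $\de_q$. Passing to the limit in (d) gives $G(\iota q)\le\|\iota q\|^2$. By Lemma \ref{lem-G}, $\iota q$ is ergodic.

Now any $q\in Q$ is the barycenter of a probability carried by the extreme points. Its image under $\iota$ is carried by ergodic measures and has barycenter $\iota q$, so it is $\tau_{\iota q}$. Hence $\tau_{\iota q}$ is carried by $\iota(Q)$. If $\iota q=t\mu+(1-t)\mu'$ with $0<t<1$, then $\tau_{\iota q}=t\tau_\mu+(1-t)\tau_{\mu'}$. So $\tau_\mu$ and $\tau_{\mu'}$ are also carried by the compact convex set $\iota(Q)$, and $\mu,\mu'\in\iota(Q)$. Thus $\iota(Q)$ is a closed face.
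\end{proof}

\section{Retraction onto a face. End of the proof of Theorem \ref{thA}}\label{sec-retract}

\subsection{A retraction which increases entropy}

\begin{proposition}\label{prop-retract}
Let $F$ be a closed face of $\CM$ containing $\mu_*$. There is a continuous affine map $R:\CM\to F$ which is the identity on $F$ and satisfies $h(R\mu)>h(\mu)$ for every $\mu\notin F$.
\end{proposition}
\begin{proof}
We may assume $F\ne\CM$. Given $\mu\notin F$, the Hahn--Banach theorem provides $g\in A(\CM)$ which is negative on $F$ and positive at $\mu$. The compact set $\{g\ge0\}$ does not contain $\mu_*$, so the maximum of $h$ on it is less than $H$. After multiplying $g$ by a small positive constant, we get $g^+:=\max(g,0)\le H-h$ on $\CM$.

Choose a sequence $(g_k)_{k\ge1}$ of such functions so that the open sets $\{g_k>0\}$ cover $\CM\setminus F$, and put
$$u=h+\sum_{k\ge1}2^{-k}g_k^+.$$
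The series converges uniformly. So $u$ is convex and u.s.c., $u\le H$, $u=h$ on $F$, and $u>h$ outside $F$. Define
$$\Gamma(\mu)=\{\nu\in F:\ h(\nu)\ge u(\mu)\}.$$
This set is closed and convex, and it contains $\mu_*$. The map $\Gamma$ is affine because $h$ is affine and $u$ is convex.

If $\nu\in\Gamma(\mu)$ and $0<t<1$, the entropy of $(1-t)\nu+t\mu_*$ is either equal to $H$ or larger than $u(\mu)$. In both cases this measure belongs to $\Gamma(\mu')$ for all $\mu'$ near $\mu$. So $\Gamma$ is lower semi-continuous. The identity of $F$ is a selection of $\Gamma$ over $F$, and Fact \ref{fact-lazar} extends it to the required map $R$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thA}}
Take $\iota$ from Proposition \ref{prop-embed}. The face $F=\iota(Q)$ contains $\iota q_*=\mu_*$, so Proposition \ref{prop-retract} gives a retraction $R$. For $b\in A(Q)$, Fact \ref{fact-pot}(1) gives $\phi_b\in C(\Sigma)$ with
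$$\int\phi_b\,d\mu=b(\iota^{-1}R\mu)\qquad\text{for all }\mu\in\CM.$$
We make this choice on an algebraic basis of $A(Q)$ and extend it linearly. The identity then holds for all $b$, and (1) follows.

Let $\mu\in\CM$ and $q=\iota^{-1}R\mu$. Then
$$h(\mu)+\int\phi_b\,d\mu\le h(R\mu)+b(q)=\eta(q)+b(q)\le\max_Q(\eta+b).$$
The first inequality is an equality exactly when $\mu\in F$, that is, when $\mu=\iota q$. The second is an equality exactly when $q$ maximizes $\eta+b$. This proves (2) and (3). \qed

\section{Proof of Theorem \ref{thB}}\label{sec-B}

\subsection{Models with a given pressure}
Let $f:\R^m\to\R$ be any admissible function. Let $I$ be the closure of the union of its subdifferentials $\partial f(\be)$. If $\be\mapsto c+a\cdot\be$ supports $f$, then $c\ge0$, so $a\cdot e\le f(e)$ for every unit vector $e$. Hence $I$ is compact. For $a\in I$ put
$$s(a)=\inf_{\be}\,(f(\be)-\be\cdot a).$$
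This function is u.s.c.\ and at most $f(0)=H$. It is non-negative on each $\partial f(\be)$, hence on $I$. By definition,
\begin{equation}\label{eq-fenchel}
s(a)+\be\cdot a\le f(\be),\quad\text{with equality if and only if }a\in\partial f(\be).
\end{equation}

State spaces and the interpolation property are recalled in Fact \ref{fact-state}.

\begin{lemma}\label{lem-slopes}
Let $X$ be compact metrizable and let $\al:X\to I$ be continuous. Assume that the sets $X(\be)=\al^{-1}(\partial f(\be))$ are non-empty and that $X(0)$ is a point. Let $\CB\subset C(X)$ be a closed subspace with the interpolation property, which contains $\chi\circ\al$ for every $\chi\in C(I)$, and let $Q$ be its state space.

Then there are a continuous affine injection $\iota:Q\to\CM$ and a continuous potential $\phi$ with pressure function $f$ such that, for each $\be$, the set $\Eq(\be\cdot\phi)$ is the image under $\iota$ of the states represented by probabilities on $X(\be)$.
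\end{lemma}
\begin{proof}
By Fact \ref{fact-state}, $Q$ is a simplex. If $\lambda\in\Prob(X)$ represents $q$, then $\al_*\lambda$ depends only on $q$, continuously and affinely. So
$$\eta(q)=\int s\circ\al\,d\lambda,\qquad b(q)=\int\al\,d\lambda$$
define a u.s.c.\ affine function $\eta:Q\to[0,H]$ and a continuous affine map $b=(b_1,\dots,b_m)$. By \eqref{eq-fenchel} we have $\eta(q)+\be\cdot b(q)\le f(\be)$, with equality if and only if $\lambda$ is carried by $X(\be)$. For $\be=0$ this shows that $(Q,\eta)$ is a model. Apply Theorem \ref{thA} and take $\phi=(\phi_{b_1},\dots,\phi_{b_m})$.
\end{proof}

\subsection{Realization of a bundle}
We prove part (1). The condition is necessary because $\Eq(0)=\{\mu_*\}$. Conversely, let $S$ be a bundle such that $S_0$ is a point.

Since $f$ is differentiable and strictly convex, $\nabla f$ is continuous and injective. By invariance of domain, it is a homeomorphism onto an open set $\Omega$, whose closure is $I$. Choose a continuous function $\rho>0$ on $\R^m$ such that $\rho(\be)\max_{x\in S_\be}\|x\|\to0$ as $|\be|\to\infty$, and set
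$$X=\{(\nabla f(\be),\rho(\be)x):(\be,x)\in S\}\ \cup\ \big((I\setminus\Omega)\times\{0\}\big).$$
When $|\be|\to\infty$, the points $\nabla f(\be)$ accumulate only on $I\setminus\Omega$. So $X$ is compact. Its sections $X_a$, $a\in I$, are simplices. Let $\al$ be the projection onto $I$, and let $\CB$ be the space of continuous functions on $X$ which are affine on each section. It is closed, contains the constants, separates points, and is stable under multiplication by $\chi\circ\al$ for $\chi\in C(I)$.

Let us check the interpolation property. Take $g_1,\dots,g_4\in\CB$ with $\max(g_1,g_2)<\min(g_3,g_4)$. For each $a\in I$, some element of $A(X_a)$ lies strictly between these two functions on $X_a$. By Fact \ref{fact-affine}(1), we can take it to be the restriction of some $g^a\in\CB$. By compactness, $g^a$ still lies strictly between them above a neighborhood of $a$. Take a finite partition of unity $(\chi_j)$ on $I$, subordinate to such neighborhoods of points $a_j$. Then $\sum_j(\chi_j\circ\al)g^{a_j}$ belongs to $\CB$ and lies strictly between the two functions everywhere.

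So Lemma \ref{lem-slopes} applies. The set $X(\be)$ is the section above $\nabla f(\be)$, and a probability on it represents the evaluation at its barycenter. The evaluation map $\mathrm{ev}:X\to Q$ is continuous, injective and affine on sections. Therefore
$$(\be,x)\longmapsto\big(\be,\ \iota\circ\mathrm{ev}(\nabla f(\be),\rho(\be)x)\big)$$
is a continuous bijection from $S$ onto the phase diagram of $\phi$, affine on sections. It is a homeomorphism, since $S$ is compact above each closed ball. This proves (1).

\subsection{Counting functions are tame}

\begin{lemma}\label{lem-tame}
Let $\Lambda\subset\R^m\times\CM$ be a $\sigma$-compact set whose non-empty sections $\Lambda_a$ are closed faces. Let $n(a)$ be the number of ergodic measures in $\Lambda_a$, with $n(a)=1$ if $\Lambda_a$ is empty. Then $n$ is tame.
\end{lemma}
\begin{proof}
The ergodic measures form a Borel set, by Lemma \ref{lem-G}. So Fact \ref{fact-dst} shows that $n(a)$ is at most countable or equal to $\cont$, and that $\{n=\cont\}$ is Suslin.

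Let $k\ge2$. By the Krein--Milman theorem and the independence of distinct ergodic measures, $n(a)\ge k$ if and only if $\Lambda_a$ contains $k$ affinely independent points. The set of $(a,\mu_1,\dots,\mu_k)$ with all $\mu_i\in\Lambda_a$ is $\sigma$-compact. Affine independence defines a relatively open subset of it, which is again $\sigma$-compact. So is its projection $\{n\ge k\}$.
\end{proof}

Applied to the phase diagram, this gives the necessity in part (2).

\subsection{Closed sets with prescribed sections}

\begin{lemma}\label{lem-sections}
Let $n$ be tame on $\R^m$. There are a compact metrizable space $W$, a point $0\in W$, and a closed set $Z\subset\R^m\times W$ containing $\R^m\times\{0\}$, such that each section $Z_a$ has exactly $n(a)$ points.
\end{lemma}
\begin{proof}
\emph{Step 1: a family of trees.} Consider words on the alphabet $\N\times\{0,1\}$. By Fact \ref{fact-dst}(2), there are closed sets $A_t$, indexed by the non-empty finite words and decreasing when $t$ is extended, with the following property: $n(a)=\cont$ if and only if there is an infinite word all of whose prefixes $t$ satisfy $a\in A_t$. We take $A_t$ independent of the second components of the letters. So if there is one such infinite word, there are $\cont$ of them.

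List the non-empty finite words as $t_1,t_2,\dots$, each word coming after its proper prefixes. Let $\CT$ be the tree of finite words, rooted at the empty word, with additional leaves $l_1,l_2,\dots$ attached to the root. Consider the $F_\sigma$ sets
$$B_{t_k}=\{n>k\}\cap A_{t_k},\qquad B_{l_k}=\{n>k\}\setminus A_{t_k}.$$
Let $\CT_a$ consist of the root and of the vertices $t$ with $a\in B_t$. By our choice of the list, it is a subtree.

By a \emph{path} we mean a finite or infinite path which starts at the root and moves away from it, the trivial path included. The tree $\CT_a$ contains exactly one of $t_k,l_k$ if $k<n(a)$, and neither otherwise. So it has $\min(n(a),\aleph_0)$ vertices, and as many finite paths. It has $\cont$ infinite paths if $n(a)=\cont$, and none otherwise. In all cases, $\CT_a$ has exactly $n(a)$ paths.

\emph{Step 2: one $F_\sigma$ set.} Let $V=\prod_{j\ge1}[0,1]$. Write an $F_\sigma$ set $B$ as an increasing union of closed sets $D_j$, with $D_0=\emptyset$. Define $u:\R^m\to V$ by
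$$u(a)_j=\mathbf 1_{D_j}(a)\min\big(1,\operatorname{dist}(a,D_{j-1})\big),$$
where the distance to the empty set is infinite. Then $u(a)_j>0$ if and only if $a\in D_j\setminus D_{j-1}$. In particular, $u(a)\ne0$ if and only if $a\in B$.

The set $\{(a,w):w=0\text{ or }w=u(a)\}$ is closed. Indeed, suppose that $a_i\to a$ and $u(a_i)\to w$ with $w_j>0$. For large $i$ we have $a_i\in D_j\setminus D_{j-1}$. So $a\in D_j$ and $w_j=u(a)_j$, and all other coordinates of $w$ and of $u(a)$ vanish.

\emph{Step 3: coding the paths.} Let $\CT'$ be the set of vertices other than the root, and let $W=V^{\CT'}$. For $t\in\CT'$, let $u_t$ be the map associated with $B_t$ in Step 2. Let $\widetilde Z$ be the set of $(a,w)\in\R^m\times W$ such that
\begin{itemize}
\item $w_t\in\{0,u_t(a)\}$ for every $t$,
\item $w_t=0$ or $w_{t'}=0$ whenever $t$ and $t'$ do not lie on a common path.
\end{itemize}
This set is closed. For $y\in V$ write $|y|=\sum2^{-j}y_j$, and define a continuous map $\Theta:W\to W$ by
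$$\Theta(w)_t=\Big(\prod_{t'}|w_{t'}|\Big)w_t,$$
where $t'$ runs over the strict ancestors of $t$ in $\CT'$. Since $W$ is compact, the set $Z=\{(a,\Theta(w)):(a,w)\in\widetilde Z\}$ is closed.

Let $(a,w)\in\widetilde Z$. We have $\Theta(w)_t\ne0$ exactly when $w$ is non-zero at $t$ and at all its ancestors in $\CT'$. These vertices $t$, together with the root, form a path in $\CT_a$. For a given $a$ this path determines $\Theta(w)$, and every path in $\CT_a$ is obtained. So $Z_a$ has $n(a)$ points, and the trivial path gives the point $0$.
\end{proof}

Now let $N$ be tame with $N(0)=1$, and apply Lemma \ref{lem-sections} to it. Embed $\Prob(W)$ affinely in $\ell^2$ and put $S_\be=\Prob(Z_\be)$. Since $Z$ is closed, $S$ is closed in $\R^m\times\Prob(W)$, so it is a bundle. The simplex $S_\be$ has $N(\be)$ extreme points, and part (1) gives the required potential. This proves Theorem \ref{thB}. \qed

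\subsection{Proof of Corollary \ref{cor}}
The function $\log(1+e^\be)$ is the pressure function of $x\mapsto x_0$. It is admissible, analytic and strictly convex. Item (1) follows from Theorem \ref{thB}(2), with $N=1+\mathbf 1_B$ for a given $F_\sigma$ set $B$. For (2), embed $K$ in $\ell^2$ and take $S_\be=\be K$.

For (3), the non-empty subshifts of $\{0,1\}^\Z$ form a compact space for the Hausdorff distance. So there is a continuous map $c\mapsto Y_c$ from a Cantor set $C\subset[1,2]$ onto that space. For $\be\in\R$, let $Y_\be$ be the union of the $Y_c$ over the one or two points $c\in C$ nearest to $\be$. If $\be_j\to\be$, then $Y_{\be_j}$ eventually lies in any given neighborhood of $Y_\be$. Hence the set of pairs $(\be,\mu)$, with $\mu$ in the simplex $K_\be$ of invariant measures of $Y_\be$, is closed. Embedding $\Prob(\{0,1\}^\Z)$ in $\ell^2$, we get a bundle $S_\be=\be K_\be$. By \cite{Dow}, every simplex is isomorphic to the set of invariant measures of a subshift of $\{0,1\}^\Z$, hence to some $S_c$. Apply Theorem \ref{thB}(1). \qed

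\section{Proofs of Theorems \ref{thC} and \ref{thD}}\label{sec-CD}

\subsection{The conditions of Theorem \ref{thC} are necessary}
Let $f$ and $N$ come from $\phi\in C(\Sigma)$. We know that $f$ is admissible and that $N(0)=1$. By convexity, the set
$$D=\{(\be,a):\ a=f'_-(\be)\text{ or }a=f'_+(\be)\}$$
is closed in $\R^2$. Let $\Lambda$ be the set of $(a,\mu)$ such that $\int\phi\,d\mu=a$ and $\mu\in\Eq(\be\phi)$ for some $\be$ with $(\be,a)\in D$. It is the projection of a closed subset of $\R^2\times\CM$, so it is $\sigma$-compact.

Let $(\be,a)\in D$. By \eqref{eq-fenchel}, a measure $\mu$ with $\int\phi\,d\mu=a$ lies in $\Eq(\be\phi)$ if and only if $h(\mu)=s(a)$. This condition does not involve $\be$, so
$$\Lambda_a=\Big\{\mu\in\Eq(\be\phi):\int\phi\,d\mu=a\Big\}.$$
By Fact \ref{fact-pot}(2), $a$ is the minimum or the maximum of $\int\phi\,d\mu$ on $\Eq(\be\phi)$. Thus $\Lambda_a$ is a non-empty closed face of $\CM$.

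Let $n$ be the tame function given by Lemma \ref{lem-tame}. If $f$ is differentiable at $\be$, then $\Eq(\be\phi)=\Lambda_{f'(\be)}$. Otherwise $\Eq(\be\phi)$ contains the disjoint faces $\Lambda_{f'_-(\be)}$ and $\Lambda_{f'_+(\be)}$. This gives (1) and (2).

\subsection{The conditions of Theorem \ref{thC} are sufficient}
Let $f$, $N$ and $n$ be as in the statement, and let $Z\subset\R\times W$ be given by Lemma \ref{lem-sections} for $n$. To each point $\be$ of non-differentiability, associate the open interval $U_\be=(f'_-(\be),f'_+(\be))$. These intervals are pairwise disjoint and contain no one-sided derivative of $f$. By (2), we can choose a compact, possibly empty, set $E_\be\subset U_\be$ such that
$$n(f'_-(\be))+n(f'_+(\be))+\#E_\be=N(\be).$$
The sets $I_0=I\setminus\bigcup U_\be$ and $I_1=I\setminus\bigcup(U_\be\setminus E_\be)$ are compact. So is
$$X=\big(Z\cap(I_0\times W)\big)\cup\big(I_1\times\{0\}\big).$$
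Let $\al:X\to I$ be the projection. Its fibres have $n(a)$ points above $a\in I_0$, and one point above $a\in I_1\setminus I_0$. Hence $X(\be)=\al^{-1}(\partial f(\be))$ has exactly $N(\be)$ points for every $\be$.

Apply Lemma \ref{lem-slopes} with $\CB=C(X)$. We get a potential with pressure function $f$ such that $\Eq(\be\phi)$ is isomorphic to $\Prob(X(\be))$. Its counting function is $N$. \qed

\begin{remark}
The function $n$ cannot be dispensed with by asking only that $N$ be tame and at least $2$ at the corners of $f$, even when $f$ is strictly convex. Suppose that the corners are dense in an open interval. Then $N$ cannot equal $2$ throughout this interval. Indeed, the one-sided derivatives of $f$ there form a locally compact set $J$ without isolated points. The set $J\cap\{n=1\}$ would consist of the endpoints of the intervals $U_\be$. It would be a countable dense $G_\delta$ subset of $J$, contradicting Baire's theorem.
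\end{remark}

\subsection{Proof of Theorem \ref{thD}}
Let $\CB$ be the space of continuous functions on $\CM\times K$ which are affine in each variable and constant on $\{\mu_*\}\times K$. It is closed in $C(\CM\times K)$. We first show that it has the interpolation property.

Let $g_1,\dots,g_4\in\CB$ satisfy $\max(g_1,g_2)<\min(g_3,g_4)$. For small $\eps>0$, the functions $\underline g=\max(g_1,g_2)+\eps$ and $\overline g=\min(g_3,g_4)-\eps$ still satisfy $\underline g<\overline g$. Put
$$\Gamma(\mu)=\{g\in A(K):\ \underline g(\mu,\cdot)\le g\le\overline g(\mu,\cdot)\}.$$
This map has closed convex values. It is affine, since $\underline g$ is convex and $\overline g$ is concave in $\mu$. As $K$ is a simplex, $\Gamma(\mu)$ contains functions for which both inequalities are strict. They are dense in $\Gamma(\mu)$, and each belongs to $\Gamma(\mu')$ for $\mu'$ near $\mu$. So $\Gamma$ is lower semi-continuous. Moreover $\Gamma(\mu_*)$ contains a constant, and $\{\mu_*\}$ is a closed face. Fact \ref{fact-lazar} gives a continuous affine selection whose value at $\mu_*$ is this constant. Seen as a function on $\CM\times K$, it is the required element of $\CB$.

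Hence the state space $Q$ of $\CB$ is a simplex. Restricting states to $A(\CM)\subset\CB$ gives a continuous affine surjection $\pi:Q\to\CM$. Let $\mu$ be ergodic and $\pi q=\mu$. If $\lambda\in\Prob(\CM\times K)$ represents $q$, its first marginal has barycenter $\mu$, so it is $\de_\mu$. Therefore $q$ is the evaluation at some point $(\mu,x)$.

For $\mu=\mu_*$ these evaluations all coincide. For $\mu\ne\mu_*$ they are distinct: they are separated by the functions $(\nu,x)\mapsto g'(\nu)g(x)$, where $g\in A(K)$ and where $g'\in A(\CM)$ vanishes at $\mu_*$ but not at $\mu$. Thus $\pi^{-1}(\mu_*)$ is a point, and $\pi^{-1}(\mu)$ is isomorphic to $K$ for every other ergodic $\mu$.

It follows that $(Q,h\circ\pi)$ is a model. Apply Theorem \ref{thA} to it and put $L\psi=\phi_b$, where $b(q)=\int\psi\,d(\pi q)$. Since $\pi$ is onto, $\CP(L\psi)=\CP(\psi)$ and $\Eq(L\psi)=\iota(\pi^{-1}\Eq(\psi))$. A unique equilibrium state is ergodic, so the theorem follows. \qed

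\appendix
\section{Some classical facts}\label{sec-app}

\subsection{Compact convex sets}
For the first two facts see \cite[Chapters I and II]{alfsen}. Every metrizable compact convex set embeds affinely in $\ell^2$.

\begin{fact}\label{fact-affine}
Let $K$ be a metrizable compact convex set.
\begin{enumerate}
\item A subspace of $A(K)$ which contains the constants and separates points is dense.
\item A bounded u.s.c.\ affine function on $K$ is the infimum of a sequence of strictly larger continuous affine functions.
\item Each point is the barycenter of a probability carried by the extreme points. An extreme point is the barycenter of no probability on $K$ other than its Dirac mass.
\end{enumerate}
\end{fact}

Let $X$ be compact metrizable and let $\CB\subset C(X)$ be a closed subspace containing the constants. Its \emph{state space} $Q$ is the set of positive linear forms $q$ on $\CB$ with $q(1)=1$, with the weak$^*$ topology. We say that $\CB$ has the \emph{interpolation property} if, whenever $g_1,\dots,g_4\in\CB$ satisfy $\max(g_1,g_2)<\min(g_3,g_4)$ on $X$, some $g\in\CB$ lies strictly between these two functions.

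\begin{fact}\label{fact-state}
Every state is represented by a probability on $X$, and evaluation identifies $\CB$ with $A(Q)$. The set $Q$ is a simplex if and only if $\CB$ has the interpolation property. In particular, $A(K)$ has this property when $K$ is a simplex.
\end{fact}

\subsection{Affine selections}
Let $\Gamma$ assign to each point of a simplex $K$ a non-empty closed convex subset of a Banach space. It is \emph{affine} if
$$t\Gamma(x)+(1-t)\Gamma(y)\subset\Gamma(tx+(1-t)y)\qquad(x,y\in K,\ 0<t<1).$$
It is \emph{lower semi-continuous} if $\{x:\Gamma(x)\cap U\ne\emptyset\}$ is open for every open set $U$. This holds as soon as each $\Gamma(x)$ has a dense set of points, each of which belongs to $\Gamma(x')$ for all $x'$ close enough to $x$.

\begin{fact}[{\cite[Theorem 3.1 and Corollary 3.4]{lazar}}]\label{fact-lazar}
An affine lower semi-continuous $\Gamma$ has a continuous affine selection. Any continuous affine selection over a closed face of $K$ extends to one over $K$.
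\end{fact}

\subsection{Potentials}
The first item below is \cite[Proposition 6]{phelps}. The second follows from the Hahn--Banach theorem and the identification of equilibrium states with tangent functionals \cite[\S9.5]{walters}.

\begin{fact}\label{fact-pot}
\begin{enumerate}
\item Every element of $A(\CM)$ has the form $\mu\mapsto\int\phi\,d\mu$ with $\phi\in C(\Sigma)$.
\item For a continuous $\phi:\Sigma\to\R^m$, the affine functions which support the pressure function at $\be_0$ are exactly the maps $\be\mapsto h(\mu)+\be\cdot\int\phi\,d\mu$ with $\mu\in\Eq(\be_0\cdot\phi)$.
\end{enumerate}
\end{fact}

\subsection{Suslin sets}
See \cite[\S\S13, 25 and 29]{kechris}. The last item is due to Mazurkiewicz and Sierpi\'nski.

\begin{fact}\label{fact-dst}
In Polish spaces, the following hold.
\begin{enumerate}
\item A Borel set is at most countable or has cardinality $\cont$.
\item A Suslin set can be written as $\bigcup_{\omega\in\N^\N}\bigcap_{k\ge1}A_{\omega_1\dots\omega_k}$, where the sets $A_t$ are closed and decrease when the word $t$ is extended.
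\item If $E$ is a Borel subset of a product of two spaces, the set of points $a$ with uncountable section $E_a$ is Suslin.
\end{enumerate}
\end{fact}

\end{document}
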